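\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Spanning Subgraph Games]{Maker-Breaker and Waiter-Client Spanning Subgraph Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a graph on $n$ vertices. Two players, Maker and Breaker, take turns claiming one edge of $K_n$, and Maker wins if her graph ends up containing a copy of $H$. Beck showed that the largest clique Maker can build has $(2+o(1))\log_2 n$ vertices, just as in a random graph.

We prove that the same threshold governs every graph $H$ of maximum degree $O(\log n)$, spanning graphs included. Maker wins if all subgraphs of $H$ have average degree at most $$(2-o(1))\log_2 n,$$ and she loses if some subgraph has average degree at least $2\log_2 n+1$. In particular, she can build any given spanning graph of maximum degree $(2-o(1))\log_2 n$, such as the hypercube. The same results hold for the Waiter-Client game.
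\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the study of positional games is the \textit{random graph intuition}: a game between two perfect players often has the outcome one would get by dividing the board at random. Much of the work in the area asks how far, and how precisely, this is true. We refer the reader to the books of Beck \cite{beckbook} and of Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{hkss} for background.

We consider two unbiased games on the edges of $K_n$, both with a target graph $H$. In the \textit{Maker-Breaker game}, the players alternately claim one edge, and Maker wins if her graph contains $H$. In the \textit{Waiter-Client game}, Waiter offers two unclaimed edges in each round, Client keeps one and Waiter receives the other (as well as a last leftover edge, if there is one). Waiter wins if Client's graph contains $H$. In both cases the relevant graph has about half of all the edges, so the natural comparison is with $G(n,1/2)$. We write $\log$ for the logarithm to base $2$.

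Many spanning targets have been studied, mostly with bounded degree and with Breaker allowed several edges per move. Krivelevich \cite{kriv} found the threshold bias for Hamilton cycles, and Liebenau and Nenadov \cite{ln} found its order for $K_k$-factors with $k\geq 4$ fixed. Allen, B\"ottcher, Kohayakawa, Naves and Person \cite{abknp} gave a strategy for all spanning graphs of bounded degree. For growing degrees, Feldheim and Krivelevich \cite{fk} showed that Maker can build a $d$-degenerate graph if the board has $2^{(2+o(1))d}$ times as many vertices as the target. Following a question of Clemens et al.\ \cite{clemens}, Dvo\v{r}\'ak \cite{dvorak} studied the Waiter-Client $K_k$-factor game for large $k$, and proved that for large $n$ it lasts between $2^{k/3-o(k)}n$ and $2^kn/k+O_k(1)$ rounds.

The model for a sharp result with growing degrees is the theorem of Beck \cite{beck02,beckbook} on a single clique.

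\begin{thm}[Beck]\label{beckthm}
In both games on $K_n$, the largest $k$ for which Maker (respectively Waiter) wins with the target $K_k$ is $(2+o(1))\log n$.
\end{thm}

The random graph contains far more than this clique. By a theorem of Riordan \cite{riordan}, it contains with high probability any given $n$-vertex graph of maximum degree $(2-\eps)\log n$. Our aim is to show that Maker and Waiter can do just as well. Let $\mad(H)$ be the largest average degree of a subgraph of $H$.

\begin{thm}\label{main}
Fix $\eps,C>0$ and let $n$ be large enough. Let $H$ be a graph on $n$ vertices with maximum degree at most $C\log n$.
\begin{enumerate}
\item[(a)] If $\mad(H)\leq (2-\eps)\log n$, then Maker (moving first or second) and Waiter win the games on $K_n$ with the target $H$. Moreover, they can ensure that $H$ has at least
$$n!\,2^{-e(H)}\exp(-3n^{0.98})$$
embeddings into Maker's (respectively Client's) graph.
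\item[(b)] If $\mad(H)\geq 2\log n+1$, then Breaker and Client win.
\end{enumerate}
\end{thm}

So the threshold for every $d$-regular spanning target is $d=(2+o(1))\log n$, whatever its structure. For instance, Maker can build a spanning hypercube when $n$ is a large power of $2$, and the $k$-th power of a Hamilton cycle for $k$ up to $(1-o(1))\log n$. She can also cover the whole board by disjoint cliques of asymptotically the size in Theorem \ref{beckthm}. If Waiter uses this last fact on disjoint blocks of $2^{k/2+o(k)}$ vertices in turn, she forces a $K_k$-factor in $2^{k/2+o(k)}n$ rounds. Hence the upper bound of \cite{dvorak} is not of the right magnitude, contrary to what was expected there.

Part (b) is routine, and nearly all of the paper concerns part (a). There are two obstacles. First, a typical set of $1.1\log n$ vertices has no common neighbour in a random-like graph of density $1/2$. So we can neither embed $H$ vertex by vertex nor repair a nearly correct embedding locally. Second, potential arguments such as Beck's lose the copies of $H$ that contain both edges played in some round. For a single clique these are rare, but a typical copy of a graph with $n\log n$ edges contains on the order of $\log^2 n$ such pairs.

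We therefore do not count copies of $H$ during the game. Instead, we expand their number into signed counts, one for each subset of $V(H)$, and Maker plays to make these counts exponentially small in the size of the subset. Once the game is over, a cluster expansion shows that the total is positive. The idea of imitating a second moment calculation by a potential is due to Beck \cite{beck02}. The main new tool here is a potential that does this for signed counts without losing a constant factor in the density.

The paper is organised as follows. In section \ref{secsimple}, we set up the expansion and illustrate our use of potentials by a simple discrepancy bound. In section \ref{secmoment}, we construct the main potential and describe the strategy. We bound the large terms of the expansion in section \ref{seclarge} and finish the proof of part (a) in section \ref{seclower}. Part (b) is proved in section \ref{secupper}, and section \ref{secconc} has some closing remarks.

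\section{A simple discrepancy bound}\label{secsimple}

Write $V=V(H)$, and let $e(S)$ be the number of edges of $H[S]$. After decreasing $\eps$ and increasing $C$, we may assume for part (a) that $\eps\leq 1/2$, $C\geq 1$ and
\begin{equation}\label{density}
2^{e(S)}\leq n^{(1-\eps)|S|}\qquad\text{for all } S\subseteq V.
\end{equation}
We fix the constants
$$\theta=\Big(\frac{\eps}{100C}\Big)^2,\qquad c=\frac{\theta^7\eps}{200},\qquad \tau=\frac{c}{10},\qquad r=\Big\lceil\frac{400}{c\tau}\Big\rceil,$$
and put $\Delta=C\log n$ and $J=n^{1-\tau}$. All asymptotic notation is uniform in $H$ and in the sets considered. For example, $(\log n)^{O(u)}=n^{o(u)}$. We often use that in a graph of maximum degree at most $d\geq 1$, at most $d^{2m}$ connected sets of $m$ vertices contain a given vertex.

The board has vertex set $[n]$. Colour the edges of Maker (or Client) red and the others blue, and let the play continue until all edges are coloured. In the Maker-Breaker game, a round consists of a move of Maker and the reply of Breaker. In both games, we call the two edges of a round a \textit{couple}. At most two edges, the first and the last, lie in no couple, and we regard each of these as a round by itself. For a set $E$ of edges, let $\xi_t(E)\in\{-1,0,1\}$ be the number of red edges minus the number of blue edges of $E$ coloured in round $t$.

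We call a non-negative function $\Phi$ of the history of the play a \textit{potential} if, before each round, there are numbers $a_g$ with $|a_g|\leq 3\Phi$, one for each uncoloured edge $g$, such that:
\begin{itemize}
\item if the round colours $e$ red and $f$ blue, the new value is at most $\Phi+a_e-a_f$;
\item if the round colours a single edge, the new value is at most $6\Phi$.
\end{itemize}
A non-negative linear combination of potentials is again a potential.

\begin{lemma}\label{strategy}
Given a potential, both Maker and Waiter can ensure that its final value is at most $n^7$ times its initial value.
\end{lemma}

\begin{proof}
Maker takes an edge $e$ minimising $a_e$, so that only the two single-edge rounds can increase $\Phi$. When $N\geq 2$ edges are uncoloured, Waiter offers two whose numbers $a_g$ differ by at most $6\Phi/(N-1)$. The sum of $1/(N-1)$ over these rounds is at most $1+\ln n$, so $\Phi$ grows by a factor of at most $6\eu^6n^6$ in total.
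\end{proof}

Breaker can prevent two chosen vertices from having any common red neighbour, and our embeddings will avoid such pairs. At the end of the game, call a pair of distinct vertices $x,x'\in[n]$ \textit{bad} if $\{xy,x'y\}$ is a couple for at least $\sqrt n$ vertices $y$. As the couples are disjoint, each vertex lies in at most $\sqrt n$ bad pairs.

Let $\chi(x,y)$ be $1$ if $xy$ is red, $-1$ if it is blue, and $0$ if $x=y$. Let $H^+$ be the graph on $V$ joining the vertices at distance one or two in $H$. It has maximum degree at most $\Delta^2$. For $vw\in E(H^+)$, define
$$\gamma_{vw}(x,y)=\begin{cases}-1&\text{if $x,y$ is a bad pair,}\\ \chi(x,y)&\text{if it is not, and $vw\in E(H)$,}\\ 0&\text{otherwise.}\end{cases}$$

The next lemma is a version of the discrepancy bounds of \cite{akss,fkps}, in a form that we can combine with other potentials.

\begin{lemma}\label{disc}
There is a potential $\Phi^*$ with initial value $4$ and the following property. If its final value is at most $n^8$, then for each $\gamma=\gamma_{vw}$ and all $s,s':[n]\to[-1,1]$,
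\begin{equation}\label{quasi}
\max_x\Big|\frac1n\sum_y\gamma(x,y)\Big|\leq n^{-1/5},\qquad \Big|\frac1{n^2}\sum_{x,y}\gamma(x,y)s(x)s'(y)\Big|\leq n^{-1/5}.
\end{equation}
\end{lemma}

\begin{proof}
For an edge set $E$ and $\beta=\pm n^{-1/4}$, the product $\prod_t(1+\beta\xi_t(E))$ over the rounds played so far is a potential. Its final value is at least $\exp(\beta\chi(E)-\beta^2|E|)$, where $\chi(E)=\sum_{xy\in E}\chi(x,y)$. For each sign of $\beta$, take the average of these potentials over the $n$ spanning stars, and their average over the $4^n$ sets
$$E_{s,s'}=\{xy: s(x)s'(y)=s(y)s'(x)=1\},\qquad s,s':[n]\to\{-1,1\}.$$
Let $\Phi^*$ be the sum of the four averages.

If $\Phi^*\leq n^8$ at the end, then $|\chi(E)|\leq 2n^{3/4}$ for each star and $|\chi(E_{s,s'})|\leq n^{7/4}$. Also $\sum_{x,y}\chi(x,y)s(x)s'(y)=2\chi(E_{s,s'})-2\chi(E_{-s,s'})$. By bilinearity, both expressions in \eqref{quasi} are therefore at most $4n^{-1/4}$ with $\chi$ in place of $\gamma$. Finally, $\gamma$ differs from $\chi$ or from $0$ in at most $\sqrt n$ entries of each row.
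\end{proof}

We can now describe the expansion. For $U\subseteq V$ and any map $\phi$ into $[n]$ defined at least on $U$, put
\begin{align*}
F(U,\phi)&=\prod_{vw\in E(H^+[U])}\big(1+\gamma_{vw}(\phi(v),\phi(w))\big),\\
G(U,\phi)&=\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}F(U',\phi).
\end{align*}
Expanding the products gives
\begin{equation}\label{expand}
G(U,\phi)=\sum_{\Gamma}\prod_{vw\in\Gamma}\gamma_{vw}(\phi(v),\phi(w)),
\end{equation}
where $\Gamma$ runs over the edge sets of $H^+[U]$ covering every vertex of $U$. In particular, $G(U,\phi)$ is multiplicative over the components of $H^+[U]$, and $F(V,\phi)=\sum_U G(U,\phi)$.

A \textit{placement} of $U$ is an injection $\phi:U\to[n]$. Let $Z$ be the average of $F(V,\phi)$ over the placements of $V$. Then
\begin{equation}\label{Z}
Z=\sum_{u=0}^n\frac{n^u(n-u)!}{n!}\,z_u,\qquad\text{where}\quad z_u=n^{-u}\sum_{|U|=u}\sum_{\phi}G(U,\phi)
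\end{equation}
and $\phi$ runs over the placements of $U$. For a placement $\phi$ of $V$, we have $0\leq F(V,\phi)\leq 2^{e(H)}$, and $F(V,\phi)=0$ unless $\phi$ embeds $H$ into the red graph. So it is enough to give a strategy ensuring $Z\geq\exp(-3n^{0.98})$.

\section{A second moment bound}\label{secmoment}

For a placement $\phi$ of $U$, let $E(\phi)$ be the image of the edge set of $H[U]$, and let
$$\omega(\phi)=\prod_t\big(1+\xi_t(E(\phi))\big)\geq 0,$$
where the product is over the rounds played so far. If $E(\phi)$ contains no couple, the final value of $\omega(\phi)$ is $\prod_{xy\in E(\phi)}(1+\chi(x,y))$. A couple inside $E(\phi)$ contributes a factor $1$ rather than $0$. This makes the effect of each round linear, and we correct for it in section \ref{seclarge}.

We want to bound sums $\sum_\phi w(\phi)\omega(\phi)$, where $w$ is a fixed real function on the placements of all subsets of $V$. Under a random colouring, the second moment of such a sum is governed by the overlaps of two placements. We record possible overlaps as follows. A \textit{pattern} is a pair $P=(\rho,T)$, where:
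\begin{itemize}
\item $\rho$ is a placement of some set $R\subseteq V$;
\item $T$ is a set of edges of $K_n$ not touching $\rho(R)$, and each component of $T$ has fewer than $r$ vertices.
\end{itemize}
Write $E(P)=E(\rho)\cup T$. A placement $\phi$ \textit{contains} $P$, written $\phi\supseteq P$, if $\phi$ extends $\rho$ and $T\subseteq E(\phi)$. Set $\lambda=2^{1+1/r}$, $\kappa=1-2/\lambda$ and $M=12/\kappa^2$. With $f(P)$ the current number of uncoloured edges in $E(P)$, define
$$\alpha(P)=n^{2|R|/r}M^{|T|}\lambda^{f(P)},\qquad Q(P)=\sum_{\phi\supseteq P}w(\phi)\omega(\phi),$$
and let $\Psi_w=\sum_P\alpha(P)Q(P)^2$. The empty pattern shows that $\Psi_w\geq\big(\sum_\phi w(\phi)\omega(\phi)\big)^2$.

\begin{lemma}\label{quadratic}
For every $w$, the function $\Psi_w$ is a potential.
\end{lemma}

For an edge $g$, let $Q_g(P)$ be the part of the sum $Q(P)$ coming from the placements with $g\in E(\phi)$. Note that $Q_g(P)=Q(P)$ if $g\in E(P)$. The key point is that the patterns containing $g$ can pay for the effect of $g$ on all the others.

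\begin{claim}\label{charge}
For every uncoloured edge $g$,
$$\sum_{P:\,g\notin E(P)}\alpha(P)Q_g(P)^2\leq\frac{\kappa^2}{6}\sum_{P:\,g\in E(P)}\alpha(P)Q(P)^2.$$
\end{claim}

\begin{proof}
Let $P=(\rho,T)$ with $g\notin E(P)$. If both ends of $g$ lie in $\rho(R)$, then $Q_g(P)=0$. Otherwise, let $X$ be the set of vertices outside $\rho(R)$ in the component of $T\cup\{g\}$ containing $g$. Then $m=|X|$ satisfies $1\leq m\leq 2r$.

Suppose first that $g$ does not touch $\rho(R)$ and $m<r$. Then $P'=(\rho,T\cup\{g\})$ is a pattern with $Q(P')=Q_g(P)$ and $\alpha(P')\geq M\alpha(P)$. Each $P'$ arises in this way at most once.

In the remaining cases, let $T'$ be $T$ with the edges inside $X$ removed. Consider the patterns $P'=(\rho',T')$ such that $\rho'$ extends $\rho$, its image is $\rho(R)\cup X$, and $E(P)\cup\{g\}\subseteq E(P')$. Then $Q_g(P)=\sum_{P'}Q(P')$. Choosing the preimages of the vertices of $X$ along a spanning tree, we find at most $\Delta^m$ such $P'$ if $g$ touches $\rho(R)$. If it does not, there are at most $n\Delta^m$, and $m\geq r$. Either way, there are at most $(n^{1/r}\Delta)^m$. Since $\alpha(P')\geq n^{2m/r}M^{-m^2}\alpha(P)$, the Cauchy-Schwarz inequality gives
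$$\alpha(P)Q_g(P)^2\leq\big(\Delta M^{m}n^{-1/r}\big)^m\sum_{P'}\alpha(P')Q(P')^2.$$
We can recover $P$ from $P'$, the set $X$ and the edges of $T$ inside $X$. Moreover, $X$ is connected in $E(\rho')$ and contains an end of $g$. So for each $m$, a given $P'$ arises from at most $2\Delta^{2m}2^{m^2}$ patterns $P$.

Altogether, each $\alpha(P')Q(P')^2$ is used with total coefficient at most $1/M+o(1)\leq\kappa^2/6$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quadratic}]
We omit the argument $P$. Let $\lambda_g=\lambda$ if $g\in E(P)$ and $\lambda_g=1$ otherwise, and put $a_g=2\sum_P\alpha QQ_g/\lambda_g$. By Claim \ref{charge}, $\sum_P\alpha Q_g^2\leq 2\Psi_w$. Hence $|a_g|\leq 3\Psi_w$, and after a single-edge round the value is at most $\sum_P\alpha(Q\pm Q_g)^2\leq 6\Psi_w$.

If a round colours $e$ red and $f$ blue, the new value is exactly $\Psi_w+a_e-a_f+\sum_P\alpha D$, where
$$D=\frac{(Q+Q_e-Q_f)^2}{\lambda_e\lambda_f}-Q^2-\frac{2QQ_e}{\lambda_e}+\frac{2QQ_f}{\lambda_f}.$$
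According to which of $e,f$ lie in $E(P)$, this equals
$$D=\begin{cases}(Q_e-Q_f)^2&\text{if neither does,}\\ -\kappa Q^2+2\kappa QQ_f+Q_f^2/\lambda&\text{if only $e$ does,}\\ -\kappa Q^2-2QQ_e+Q_e^2/\lambda&\text{if only $f$ does,}\\ (\lambda^{-2}-1)Q^2&\text{if both do.}\end{cases}$$
Using $0<\kappa<1/2$ and $2|QQ_g|\leq\frac\kappa2Q^2+\frac2\kappa Q_g^2$, we obtain in all four cases
$$D\leq\sum_{g\in\{e,f\}}\Big(\frac3\kappa\,1_{g\notin E(P)}\,Q_g^2-\frac\kappa2\,1_{g\in E(P)}\,Q^2\Big).$$
So $\sum_P\alpha D\leq 0$ by Claim \ref{charge}.
\end{proof}

Next we choose the sums to be controlled. For $W,S\subseteq U$ and a placement $\psi$ of $S$, let
$$L(U,W,\psi)=n^{-|U|}\sum_{\phi\supseteq\psi}\ \sum_{W\subseteq U'\subseteq U}(-1)^{|U\setminus U'|}\omega(\phi|_{U'}),$$
where $\phi$ runs over the placements of $U$ extending $\psi$. This is a sum of the form $\sum w\omega$. Let $\Psi(U,W,S)$ be the sum of the corresponding potentials $\Psi_w$ over all placements $\psi$ of $S$. Also define
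$$\varrho(S)=\min_{S\subseteq R\subseteq V}\Big(|R|-\frac{e(R)}{\log n}\Big).$$
This is non-decreasing in $S$, and $\varrho(\emptyset)=0$.

\begin{claim}\label{initial}
With $u=|U|$, the initial value of $\Psi(U,W,S)$ is at most
$$n^{5u/r}\min\big(n^{-\varrho(S)},\,n^{|W|-\eps u}\big).$$
\end{claim}

\begin{proof}
Initially $\omega=1$. Summing over $U'$, we find $Q(P)=n^{-u}N(\psi,P)$, where $N(\psi,P)$ counts the placements $\phi$ of $U$ that extend $\psi$, contain $P$ and satisfy
\begin{equation}\label{cover}
W\cup R\cup\phi^{-1}(V(T))=U.
\end{equation}
A given $\phi$ contains at most $2^u(\Delta+1)^{ru}$ patterns, so $\sum_{\psi,P}N(\psi,P)\leq n^{u+o(u)}$. Each of these patterns has $|T|\leq ru$, so \eqref{density} gives $\alpha(P)\leq n^{3u/r+o(u)}2^{e(R)}$. Hence the initial value is at most
$$n^{4u/r}\max_{\psi,P}\,2^{e(R)}n^{-u}N(\psi,P).$$

The first bound follows from $N(\psi,P)\leq n^{u-|R\cup S|}$. For the second, the preimages of the vertices in an $m$-vertex component of $T$ can be chosen in at most $n\Delta^{m-1}\leq(\sqrt n\Delta)^m$ ways, as $m\geq 2$. By \eqref{cover}, it follows that $N(\psi,P)\leq n^{|W|}(\sqrt n\Delta)^{u-|R|}$. Using \eqref{density} and $\eps\leq 1/2$, we conclude that
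\[2^{e(R)}n^{-u}N(\psi,P)\leq\Delta^un^{|W|-\eps|R|-(u-|R|)/2}\leq\Delta^un^{|W|-\eps u}.\qedhere\]
\end{proof}

Call a non-empty set $U\subseteq V$ \textit{big} if every component of $H^+[U]$ has at least $r$ vertices, and \textit{huge} if $|U|>J$. Put $\sigma(U)=30/r$ if $U$ is big, and $\sigma(U)=4\tau$ if $U$ is huge but not big. In both cases $30/r\leq\sigma(U)\leq 4\tau$. There are few such sets:
\begin{equation}\label{fewbig}
\sum_{U\text{ big}}n^{-2|U|/r}\leq\exp\Big(\sum_{m\geq r}n\Delta^{4m}n^{-2m/r}\Big)-1\leq 1,
\end{equation}
and $\binom nu\leq(\eu n^\tau)^u$ for $u>J$. Hence the sum of $n^{-\sigma(U)|U|/2}$ over all big or huge sets is at most $2$.

\begin{lemma}\label{outcome}
Maker and Waiter can ensure that at the end of the game \eqref{quasi} holds, and that for every big or huge $U$, with $u=|U|$ and $\sigma=\sigma(U)$,
\begin{align}
\sum_\psi L(U,W,\psi)^2&\leq n^{\sigma u+|W|-\eps u}&&\text{for all }W,S\subseteq U,\label{signed}\\
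\sum_\psi L(U',U',\psi)^2&\leq n^{\sigma u-\varrho(S)}&&\text{for all }S\subseteq U'\subseteq U.\label{positive}
\end{align}
Here $\psi$ runs over the placements of $S$.
\end{lemma}

\begin{proof}
For each big or huge $U$, let $\Psi^U$ be the average of the at most $2\cdot4^u$ potentials
$$n^{-5u/r-|W|+\eps u}\,\Psi(U,W,S)\qquad\text{and}\qquad n^{-5u/r+\varrho(S)}\,\Psi(U',U',S).$$
By Claim \ref{initial}, the potential $\Phi^*+\sum_Un^{-\sigma(U)|U|/2}\Psi^U$ has initial value at most $6$. By Lemma \ref{strategy}, its final value can be kept below $n^8$. Now \eqref{quasi} follows from Lemma \ref{disc}. The other bounds follow since $u\geq r$, and so $n^8\cdot 2\cdot 4^u\cdot n^{5u/r}\leq n^{15u/r}\leq n^{\sigma u/2}$.
\end{proof}

This is the whole strategy. From now on, we fix a finished play satisfying the conclusions of Lemma \ref{outcome}.

\section{Bounding the large terms}\label{seclarge}

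In this section, we pass from the weights $\omega$ to the true weights $F$. For $S\subseteq U$, let
$$\|G\|_{U,S}=\sum_\psi\Big|n^{-|U|}\sum_{\phi\supseteq\psi}G(U,\phi)\Big|,$$
where $\psi$ and $\phi$ run over the placements of $S$ and $U$ respectively.

\begin{lemma}\label{large}
If $U$ is big or huge, $u=|U|$, $\sigma=\sigma(U)$ and $S\subseteq U$, then
$$\|G\|_{U,S}\leq n^{\sigma u}\min\big(1,\,n^{|S|-cu}\big).$$
\end{lemma}

Fix such a set $U$. A \textit{defect} of a placement is one of the following subgraphs within its domain:
\begin{itemize}
\item an edge of $H^+$ mapped to a bad pair;
\item a two-edge path of $H$ mapped to a couple, whose ends are not mapped to a bad pair;
\item two disjoint edges of $H$ mapped to a couple.
\end{itemize}
We call the first two kinds \textit{local}. Each defect has at most four vertices. Let $I(U',\phi)$ be $1$ if $\phi$ has no defect inside $U'$, and $0$ otherwise. Then for a placement $\phi$ of $U$ and $U'\subseteq U$,
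\begin{equation}\label{FI}
F(U',\phi)=\omega(\phi|_{U'})\,I(U',\phi).
\end{equation}
Indeed, both sides vanish if there is a defect inside $U'$, as every couple has a blue edge. If there is none, then $E(\phi|_{U'})$ contains no couple and no edge of $H^+[U']$ is mapped to a bad pair.

Call a placement of a subset of $U$ \textit{crowded} if its defects cover more than $\eps u/4$ vertices. We need two claims to show that crowded placements have small total weight. In a family of defects, we say that a vertex is \textit{private} if it belongs to just one of them.

\begin{claim}\label{select}
For every crowded placement there are an integer $j$ with $10cu\leq j\leq u$ and a subset $S_0$ of its domain such that $\varrho(S_0)\geq|S_0|-j/4$, and $S_0$ contains a family of $j$ defects, each with a private vertex.
\end{claim}

\begin{proof}
Set $Y_0=\emptyset$. For $i=1,\dots,4$, take a maximal family of defects whose vertex sets outside $Y_{i-1}$ are non-empty and pairwise disjoint. Add their vertices to $Y_{i-1}$ to form $Y_i$. Every defect not inside $Y_{i-1}$ has a vertex in $Y_i\setminus Y_{i-1}$, so $Y_4$ contains all the defects. Let $i\geq 1$ be least with $|Y_i|>\theta^{8-2i}\eps u/4$, and put $Y=Y_{i-1}$. Then $|Y|\leq\theta^2|Y_i|$. So the size $p$ of the $i$-th family satisfies
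$$p\geq|Y_i|/5\geq\theta^6\eps u/20\qquad\text{and}\qquad|Y|\leq 5\theta^2p.$$

Choose $j=\lceil\theta p\rceil\geq 10cu$ members of this family uniformly at random, and let $S_1$ be the set of their vertices outside $Y$. Given that one member is chosen, any other is chosen with probability at most $2\theta$. Writing $d(v)$ for the number of $H$-neighbours of $v$ in $S_1$, we get
$$\mathbb E\sum_{v\in V}d(v)^2\leq\frac jp\cdot4p\Delta\cdot(4+2\theta\Delta)\leq 9\theta\Delta^2j.$$
Fix a choice for which the sum is at most this bound. For $R\supseteq S_1$ we have $j\leq|R|$, so the Cauchy-Schwarz inequality gives
$$e(R)\leq e(R\setminus S_1)+\sum_{v\in R}d(v)\leq(1-\eps)|R\setminus S_1|\log n+3\sqrt\theta\,\Delta|R|.$$
Since $3\sqrt\theta\,\Delta=0.03\,\eps\log n$ and $|S_1|\leq 4j$, it follows that $\varrho(S_1)\geq(1-0.03\eps)|S_1|\geq|S_1|-j/8$. As $|Y|\leq 5\theta j\leq j/8$, the set $S_0=S_1\cup Y$ is as required.
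\end{proof}

\begin{claim}\label{count}
For $S_0\subseteq U$ and $j\leq u$, at most $n^{|S_0|-j/2+o(u)}$ placements of $S_0$ have a family of $j$ defects, each with a private vertex.
\end{claim}

\begin{proof}
In each local defect of the family, mark one private vertex. In each other defect, name the two edges $h,h'$ so that $h'$ has a private vertex, and mark all private vertices of $h'$. Record the set of marked vertices, the set of local defects and the set of edges $h$. Each of these is a subset of size at most $u$ of a set of size $O(u\Delta^2)$, so there are $n^{o(u)}$ records.

Given the record, place the unmarked vertices, with at most $n$ choices for each. The marked vertex of a local defect then has at most $\sqrt n$ possible images. Indeed, either it completes a bad pair, or it is the middle of a couple whose ends do not form a bad pair, or it is determined by the other edge of its couple.

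For any other defect, $h$ is already placed, and this determines the image of $h'$. If one end of that image is occupied by an unmarked vertex, there are at most $\Delta$ choices for $h'$, and each places one marked vertex. Otherwise there are at most $n\Delta$ choices for $h'$ with its orientation, and each places two marked vertices. So each of the $j$ defects saves a factor of at least $\sqrt n$ over the trivial count $n^{|S_0|}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
By \eqref{FI}, $|G(U,\phi)|\leq\sum_{U'\subseteq U}\omega(\phi|_{U'})$. So \eqref{positive} with $S=\emptyset$ gives $\|G\|_{U,S}\leq 2^un^{\sigma u/2}\leq n^{\sigma u}$, which is the first bound.

Next fix $U'\subseteq U$, and assign to each crowded placement of $U'$ a set $S_0$ from Claim \ref{select}. By Claims \ref{select} and \ref{count}, the placements assigned to a given $S_0$ have at most $n^{\varrho(S_0)-2cu}$ different restrictions $\psi$ to $S_0$. By \eqref{positive} and the Cauchy-Schwarz inequality, the sum of $L(U',U',\psi)$ over these restrictions is at most $n^{\sigma u/2-cu}$. As $\omega\geq 0$, summing over $S_0$ gives
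\begin{equation}\label{crowded}
n^{-|U'|}\sum_{\phi}\omega(\phi)\leq 2^un^{\sigma u/2-cu},
\end{equation}
where the sum is over the crowded placements of $U'$.

Now let $m(W,\phi)=\sum_{W'\subseteq W}(-1)^{|W\setminus W'|}I(W',\phi)$. This depends only on $\phi|_W$ and has absolute value at most $2^u$. It vanishes unless the defects inside $W$ cover $W$. By \eqref{FI} and M\"obius inversion,
$$G(U,\phi)=\sum_{W\subseteq U}m(W,\phi)\sum_{W\subseteq U'\subseteq U}(-1)^{|U\setminus U'|}\omega(\phi|_{U'}).$$
If $|W|>\eps u/4$ and $m(W,\phi)\neq 0$, then $\phi|_{U'}$ is crowded for every $U'\supseteq W$. By \eqref{crowded}, these sets $W$ together contribute at most $16^un^{\sigma u/2-cu}$ to $\|G\|_{U,S}$.

A set $W$ with $|W|\leq\eps u/4$ contributes at most $2^u\sum_\psi|L(U,W,\psi)|$, where $\psi$ now runs over the placements of $S\cup W$. By \eqref{signed} and the Cauchy-Schwarz inequality, this is at most
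$$2^un^{(|S|+|W|)/2}\,n^{(\sigma u+|W|-\eps u)/2}\leq 2^un^{\sigma u/2+|S|-\eps u/4}.$$
Summing over $W$ gives the second bound.
\end{proof}

\section{Lower bound}\label{seclower}

It remains to bound $Z$ from below. The terms of \eqref{Z} with small components cannot simply be discarded, so we split them into clusters and control their total effect multiplicatively. The expansion of the injectivity condition below is similar to the one used by Eberhard, Manners and Mrazovi\'c \cite{emm} for transversals in Latin squares.

For $U\subseteq V$, call a component of $H^+[U]$ \textit{small} if it has fewer than $r$ vertices, and let $B=B(U)$ be the union of the other components. A \textit{term} is a pair $(U,\pi)$, where $\pi$ is a permutation of $U$ with no two vertices of $B$ in the same cycle. Its weight is
$$\mu(U,\pi)=\sgn(\pi)\,n^{-|U|}\sum_\phi G(U,\phi),$$
summed over the maps $\phi:U\to[n]$ that are injective on $B$ and constant on the cycles of $\pi$. The determinant of the matrix $(1_{\phi(v)=\phi(w)})_{v,w\in U}$ is $1$ if $\phi$ is injective and $0$ otherwise. Hence $z_u$ is the total weight of the terms with $|U|=u$.

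To each term we associate a multigraph $\mathcal I$. Its nodes are the small components, the non-trivial cycles of $\pi$ avoiding $B$, and one further node, the \textit{root}, if $B\neq\emptyset$. Each vertex of $U\setminus B$ moved by $\pi$ gives an edge. This edge joins its component to its cycle, or to the root if the cycle meets $B$.

A non-empty term is a \textit{cluster} if $\mathcal I$ is connected, and the cluster is \textit{rooted} if $B\neq\emptyset$. Two clusters are \textit{compatible} if their vertex sets are disjoint and no edge of $H^+$ joins them. Splitting $\mathcal I$ into components identifies the terms with the families of pairwise compatible clusters of which at most one is rooted. The weight of a term is the product of the weights of its clusters.

For a cluster, write $u=|U|$, let $q$ be the number of small components, and let $u-j$ be the number of cycles of $\pi$, counting fixed points. The number of edges of $\mathcal I$ is $j$ plus the number of cycle nodes. So the \textit{excess} $x=e(\mathcal I)-v(\mathcal I)+1\geq 0$ equals $j-q$ for rooted clusters and $j-q+1$ for unrooted ones. Let $S$ be the set of vertices of $B$ moved by $\pi$, so that $|S|\leq j$. Note that $\|G\|_{\emptyset,\emptyset}=1$.

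\begin{claim}\label{weight}
Every cluster satisfies $|\mu(U,\pi)|\leq 2^{r^2q}n^{-j-k/5}\|G\|_{B,S}$, where $k=\max(0,q/8-x)$.
\end{claim}

\begin{proof}
Give each of the $u-j-|B|$ cycles avoiding $B$ an independent uniform value in $[n]$. Together with a placement $\phi_B$ of $B$, these variables define a map $\phi$, and
$$\mu(U,\pi)=\pm\, n^{-j-|B|}\sum_{\phi_B}G(B,\phi_B)\,\mathbb E\,G(U\setminus B,\phi).$$
The expectation depends only on $\phi_B|_S$. By \eqref{expand}, $G(U\setminus B,\phi)$ is a sum of at most $2^{r^2q}$ products, indexed by edge sets $\Gamma$. It suffices to show that each has expectation at most $n^{-k/5}$ in absolute value.

Call a small component a \textit{leaf} if it has degree at most one in $\mathcal I$, and let $\ell$ be the number of leaves. Call a node \textit{special} if it is the root or its degree is not $2$. A \textit{triple} is a path in $\mathcal I$ on five non-special nodes, three of which are components. We first show that $\mathcal I$ has $s$ disjoint triples for some $s$ with $\ell+s\geq k$. This is clear if $\mathcal I$ has no edges, or if it has no special node and hence is a cycle.

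Otherwise, we use that the sum of $\deg-2$ over all nodes is $2x-2$. Its part over the nodes of degree at least $3$ is then at most $2x+\ell-1$. So at most $2x+2\ell$ components are special, and the special nodes have total degree at most $6x+4\ell$. They cut $\mathcal I$ into at most $3x+2\ell$ paths, possibly closed. On each of these, all but at most two of the internal components can be covered by disjoint triples. Hence $q\leq(2x+2\ell)+3s+2(3x+2\ell)\leq 8(x+\ell+s)$, as needed.

Now fix $\Gamma$ and choose a \textit{piece} for each leaf and each triple. For a triple, take any edge of $\Gamma$ in its middle component. For a leaf, take an edge of $\Gamma$ in it with both ends fixed by $\pi$. If there is none, then $\Gamma$ forms a star in this leaf, centred at its only moved vertex, and we take a vertex of the star other than the centre.

The variables of a piece belong only to vertices of its own leaf or triple, so no edge of $\Gamma$ involves variables of two different pieces. Also, the two ends of an edge piece have distinct variables, and no other edge of $\Gamma$ involves both. For a triple, this holds because the two moved vertices of the middle component are transposed with vertices of two different components.

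Condition on all the variables outside the pieces. The expectation then factorises over the pieces, and by \eqref{quasi} each piece contributes at most $n^{-1/5}$ in absolute value. All the remaining factors have absolute value at most $1$.
\end{proof}

Put $\delta=n^{-1/50}$.

\begin{claim}\label{sums}
Consider only the clusters with $|U|\leq J$. The sum of $15^{|U|}|\mu(U,\pi)|$ is at most $\delta$ over the unrooted clusters containing a given vertex, and at most $1/2$ over all rooted clusters.
\end{claim}

\begin{proof}
Fix $u,q,x$, and fix either the given vertex (in the unrooted case) or the set $B$ (in the rooted case). Let $q'=j-x$, which is $q-1$ in the first case and $q$ in the second. The small components can be chosen in at most
$$\Delta^{5rq}n^{q'}/q'!\leq\Delta^{5rq}\eu^u(n/u)^{q'}$$
ways. The number of permutations of $U$ with $u-j$ cycles is the $j$-th elementary symmetric polynomial in $1,\dots,u-1$, so it is at most $u^{2j}/j!\leq\eu^uu^j$.

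Suppose that $u\leq n^{1-\beta}$ with $0<\beta\leq 1/5$. We have $u\leq|B|+rq$ and $x+k\geq(q+x)/9$. By Claim \ref{weight}, the clusters under consideration contribute at most
\begin{align*}
&n^{o(|B|+q)}(u/n)^xn^{-k/5}\max_{|S|\leq q+x}\|G\|_{B,S}\\
&\qquad\leq n^{o(|B|+q)-\beta(q+x)/9}\max_{|S|\leq q+x}\|G\|_{B,S}.
\end{align*}
Summing over the at most $|B|+rq$ values of $u$ does not change the form of this bound.

In the unrooted case $q\geq 1$. Taking $\beta=1/5$, the clusters with $u\leq n^{4/5}$ contribute at most $n^{-1/45+o(1)}$ in total. The others have $q\geq n^{4/5}/r$, and taking $\beta=\tau$ shows that they contribute at most $1/n$. So the sum is at most $\delta$.

In the rooted case take $\beta=\tau$. As $B$ is big and $\min(1,y)\leq y^{\tau/10}$ for $y>0$, Lemma \ref{large} gives
$$\|G\|_{B,S}\leq n^{30|B|/r+\tau(q+x-c|B|)/10}\leq n^{-10|B|/r+\tau(q+x)/10}.$$
Summing over $q$ and $x$, each $B$ contributes at most $n^{-9|B|/r}\leq n^{-7}n^{-2|B|/r}$. We are done by \eqref{fewbig}.
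\end{proof}

Let $\Xi(y)=\sum_{u=0}^nz'_uy^u$ be the sum of $\mu(U,\pi)y^{|U|}$ over the terms all of whose clusters have at most $J$ vertices, including the empty term. Then $z'_u=z_u$ for $u\leq J$, and Claim \ref{sums} gives
\begin{equation}\label{abs}
\sum_u|z'_u|\,\eu^{2u}\leq 2\eu^{\delta n}.
\end{equation}
The next step is the standard inductive argument of Dobrushin \cite{dob}.

\begin{claim}\label{positivity}
For $0\leq y\leq\eu^2$, we have $\Xi(y)\geq\frac12\eu^{-2\delta n}$.
\end{claim}

\begin{proof}
For $W\subseteq V$, let $\Theta(W)$ be the part of $\Xi(y)$ coming from the terms with $U\subseteq W$ and no rooted cluster, so that $\Theta(\emptyset)=1$. Write $N[U]$ for the closed neighbourhood of $U$ in $H^+$. We prove by induction on $|W|$ that $\Theta(W)\geq(1-\delta)\Theta(W\setminus\{v\})>0$ for all $v\in W$. We have
$$\Theta(W)=\Theta(W\setminus\{v\})+\sum\mu(U,\pi)\,y^{|U|}\,\Theta(W\setminus N[U]),$$
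summed over the unrooted clusters with $v\in U\subseteq W$ and $|U|\leq J$. By induction,
$$0<\frac{\Theta(W\setminus N[U])}{\Theta(W\setminus\{v\})}\leq(1-\delta)^{-(\Delta^2+1)|U|}\leq 2^{|U|}.$$
Since $2y\leq 15$, Claim \ref{sums} completes the induction step.

Similarly, $\Xi(y)-\Theta(V)$ is the sum of $\mu(U,\pi)y^{|U|}\Theta(V\setminus N[U])$ over the rooted clusters with $|U|\leq J$, so its absolute value is at most $\Theta(V)/2$. Finally, $\Theta(V)\geq(1-\delta)^n\geq\eu^{-2\delta n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The coefficients in \eqref{Z} are the moments of a positive random variable. Indeed, let $X$ have density $t^n\eu^{-t}/n!$ on $(0,\infty)$, and let $\zeta=n/X$. Then for $0\leq u\leq n$,
$$\mathbb E\,\zeta^u=\frac{n^u(n-u)!}{n!}\leq\eu^u.$$
In particular $\mathbb P(\zeta\leq\eu^2)\geq 1/2$, and $\mathbb E(\zeta^u1_{\zeta>\eu^2})\leq\eu^{2(u-n)}\,\mathbb E\,\zeta^n\leq\eu^{2u-n}$. So by Claim \ref{positivity} and \eqref{abs},
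$$\mathbb E\,\Xi(\zeta)\geq\tfrac14\eu^{-2\delta n}-2\eu^{\delta n-n}.$$
For $u>J$, Lemma \ref{large} gives $|z_u|\leq\binom nun^{(4\tau-c)u}\leq(\eu n^{-c/2})^u$. Using \eqref{abs} again, we obtain
$$|Z-\mathbb E\,\Xi(\zeta)|\leq\sum_{u>J}\eu^u(|z_u|+|z'_u|)\leq 3\eu^{\delta n-J}.$$
Since $\delta n=n^{0.98}$ and $J\geq n^{0.99}$, we conclude that $Z\geq\exp(-3n^{0.98})$, as required.
\end{proof}

\section{Upper bound}\label{secupper}

In this section, we prove Theorem \ref{main}(b). Take $S\subseteq V$ such that $H[S]$ has average degree at least $2\log n+1$. Then $|S|\geq 3$ and $K_n$ contains at most $n^{|S|}$ copies of $H[S]$. So the sum of $2^{-e(S)}$ over these copies is at most $2^{-|S|/2}<1/2$.

The theorem of Erd\H{o}s and Selfridge \cite{es} states that Breaker wins, even as the second player, if the sum of $2^{-|A|}$ over the winning sets $A$ is less than $1/2$. Hence Breaker can prevent a copy of $H[S]$.

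For the other game, let Client choose by a fair coin in each round, as in \cite{dvorak}. Whatever Waiter does, each copy of $H[S]$ becomes red with probability at most $2^{-e(S)}$. So no strategy of Waiter wins with certainty, and Client has a winning strategy.

\section{Conclusion}\label{secconc}

The rules of the game enter the proof of part (a) only through Lemma \ref{strategy}. A player who claims the blue edges can also keep a potential small, by always taking an edge that maximises $a_g$ and regarding the next red edge as the other half of the round. So in the Avoider-Enforcer game with one edge per move, Enforcer can force Avoider to build any graph $H$ as in Theorem \ref{main}(a).

Our proof does not cover biased games. If Breaker claims a fixed number $b$ of edges per move, we expect the threshold to be $(2+o(1))\log_{b+1}n$. The difficulty is that the analogue of $\omega$ can be negative for $b\geq 2$, while \eqref{crowded} relies on its positivity.

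We also expect that the maximum degree in Theorem \ref{main} can be allowed to be $n^{o(1)}$. Claim \ref{select} is the only step that needs it to be $O(\log n)$. Finally, it would be interesting to find the second order term. Can Maker build every $n$-vertex graph of maximum degree $2\log n-O(\log\log n)$?

\end{document}
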